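# Commuting tuples in unitary groups: splittings and integral cohomology beyond SU(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baird, Jeffrey and Selick determined the suspension and the integral cohomology of the space of commuting $n$-tuples in $SU(2)$. We extend their splitting to $SU(p)$ for every prime $p$, with only $(p-1)!$ inverted. We give closed formulas for the $p$-torsion in the cohomology of the spaces of commuting $n$-tuples in $SU(m)$ and $U(m)$, for all $n$, all $m$ and all primes $p>m/2$. This determines the integral cohomology groups for $SU(3)$, $U(2)$ and $U(3)$. We also answer a question of Adem, Gómez and Gritschacher: for $m\ge2$, their splitting for $U(m)$ holds in integral homology if and only if $n\le2$.

## 1. Introduction

Write $Y_n(G)=\operatorname{Hom}(\mathbb Z^n,G)$. Baird, Jeffrey and Selick [BJS] proved that
$$\Sigma Y_n(SU(2))\simeq\bigvee_{k=1}^n\binom nk\,\Sigma^2S(kL),\tag{1}$$
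where $L$ is the canonical line bundle over $\mathbb{RP}^2$ and $S(kL)$ is the sphere bundle of $kL$. They deduced the integral cohomology groups. Crabb [C] obtained similar results independently.

### Previous results

* Fok [F] computed the cohomology ring for $SU(2)$. For $SO(3)$, see [TS, ACG].
* Baird [B] computed the cohomology of the identity component of $Y_n(G)$ away from the primes dividing the order of the Weyl group. There is no torsion away from those primes. By [B, RS], the rational Poincaré polynomial of $Y_n(U(q))$ is
$$P_{n,q}(t)=\frac{\prod_{i=1}^q(1-t^{2i})}{q!}\sum_{w\in\mathfrak S_q}\frac{\det(1+tw)^n}{\det(1-t^2w)},\qquad P_{n,0}=1,$$
where $\mathfrak S_q$ is the group of permutation matrices. For $SU(q)$ one divides by $(1+t)^n$.
* For $n\ge2$, every prime dividing the order of the Weyl group does give torsion. Kishimoto and Takeda [KT] proved this for $SU(m)$ and some exceptional groups, and Gritschacher and Hone [GH] proved it in general. These results detect torsion but do not compute all of it.
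* Gritschacher [G] computed the integral *equivariant* cohomology of $Y_2(U(m))$. Guerra and Jana [GJ] computed the mod $p$ cohomology of the unordered flag manifold of $\mathbb C^p$.
* Adem, Gómez and Gritschacher [AGG] split $Y_n(U(m))$ stably after inverting $m!$, which removes all torsion. They showed that the splitting fails at $p$ for $U(p)$. They asked whether it holds in integral homology, citing preliminary calculations for $n=2$ and $m=2,3$. They also computed the mod $p$ cohomology of the compactified commuting variety of $\mathfrak u_p$ for even $n>2$.

I know of no previous determination of $H^*(Y_n(G);\mathbb Z)$ with $n\ge2$ and $G$ of semisimple rank at least two.

### New results

Let $\mathcal F_m$ be the manifold of ordered $m$-tuples of orthogonal lines in $\mathbb C^m$. The group $\mathfrak S_m$ acts freely on it.

Let $p$ be a prime and let $\mathbf i=(i_1,\dots,i_n)\in\{0,\dots,p-1\}^n$ have sum $k>0$. Let $D_{\mathbf i}$ be the $k$-fold join of the set $\{1,\dots,p\}$, divided by the group $\mathfrak S_{\mathbf i}=\prod_j\mathfrak S_{i_j}$ permuting the join factors. Put
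$$B_{\mathbf i}=\mathcal F_p\times_{\mathfrak S_p}D_{\mathbf i}.$$

**Theorem A.** *After inverting $(p-1)!$, there is a homotopy equivalence*
$$\Sigma Y_n(SU(p))\simeq\bigvee_{\mathbf i\ne0}\Sigma^2B_{\mathbf i}.$$

For $p=2$ nothing is inverted, $D_{\mathbf i}=S^{k-1}$ and $B_{\mathbf i}=S(kL)$. This case is exactly (1).

For a graded abelian group $M$ of finite type, put
$$\tau(M)=\sum_d\log_p\bigl|\,p\text{-power torsion of }M^d\,\bigr|\;t^d.$$
Suppose $m=p+q$ with $0\le q<p$. Define
$$h=\begin{cases}1&q\le p-2,\\2&q=p-1,\ p\text{ odd},\\3&q=1,\ p=2,\end{cases}\qquad \ell=2h(p-1),\qquad J=\{q+1,\dots,m\}\setminus\{p,\ h(p-1)\}.$$
For $s\in\mathbb Z$, let $j(s)\in\{0,\dots,2p-3\}$ be the residue of $-s$ modulo $2p-2$. Set
$$z_s=t^s\sum_{J'\subseteq J,\ |J'|=j(s)}\ \prod_{i\in J'}t^{2i}$$
and
$$f_k=\sum_{\max(k,\ell)<s\le k+\ell}z_s,\qquad g_k=t\sum_{0<s<k,\ s\le\ell}z_s .$$
Let $g'_k$ be $g_k$ with the terms indexed by multiples of $2p-2$ omitted.

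**Theorem B.** *Let $p\le m<2p$ and $G=SU(m)$ or $U(m)$. The $p$-power torsion of $H^*(Y_n(G);\mathbb Z)$ is killed by $p$, and its polynomial $\tau$ is as follows.*

1. *For $SU(p)$ it is $\sum_kN_k(f_k+g_k)$, where $\sum_kN_ku^k=(1+u+\dots+u^{p-1})^n$.*
2. *For $U(m)$ it is*
$$P_{n,q}(t)\sum_{k=1}^n\binom nk t^k\bigl(f_{k(p-1)}+g'_{k(p-1)}\bigr).$$
3. *For $SU(m)$ with $m>p$, it is the polynomial in part 2 divided by $(1+t)^n$.*

For $m\le3$ this covers every torsion prime. Substituting $(p,m)=(2,3)$ and $(3,3)$ gives the following.

**Corollary.** *The group $H^*(Y_n(SU(3));\mathbb Z)$ is a sum of copies of $\mathbb Z$, $\mathbb Z/2$ and $\mathbb Z/3$. Their generating polynomials are, respectively,*
$$\frac{P_{n,3}(t)}{(1+t)^n},\qquad \sum_k\binom nk\sum_{\substack{\max(k,6)<s\le k+6\\ s\ \mathrm{even}}}t^{k+s},$$
*and*
$$N_3t^9+N_4(t^6+t^8+t^9)+\sum_{k\ge5}N_k\bigl(t^5+t^6+t^{4\lfloor k/4\rfloor+4}+t^{4\lfloor (k+1)/4\rfloor+5}\bigr),$$
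*where $\sum N_ku^k=(1+u+u^2)^n$.*

For example, the groups $H^0,\dots,H^{10}$ of $Y_2(SU(3))$ are
$$\mathbb Z,\ \ 0,\ \ \mathbb Z,\ \ \mathbb Z^2,\ \ \mathbb Z^2,\ \ \mathbb Z^4,\ \ \mathbb Z\oplus\mathbb Z/3,\ \ \mathbb Z^2,\ \ \mathbb Z^3\oplus\mathbb Z/3,\ \ (\mathbb Z/3)^3,\ \ \mathbb Z/2.$$

Theorem B agrees with earlier calculations. For $Y_3(SU(2))$ it gives $t^3+4t^4$, as in [BJS]. For $Y_2(U(p))$ its top term is $t^{p^2+2}$, the degree in which [GH] detect torsion.

To state the last result, let $A=(S^1)^n$. For $a\subseteq\{1,\dots,n\}$, let $A_a\subset A$ be the cell on which exactly the coordinates in $a$ differ from $1$. For nonnegative integers $\lambda=(\lambda_a)$ with sum $m$, let $Y_\lambda\subset Y_n(U(m))$ consist of the tuples with $\lambda_a$ joint eigenvalues in $A_a$, counted with multiplicity. The one-point compactifications $Y_\lambda^+$ are the summands of [AGG, §3]. The next theorem answers the question asked there.

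**Theorem C.** *Let $m\ge2$ and $n\ge1$. There is an isomorphism of graded groups*
$$H_*(Y_n(U(m));\mathbb Z)\cong\bigoplus_\lambda\widetilde H_*(Y_\lambda^+;\mathbb Z)$$
*if and only if $n\le2$.*

We do not compute ring structures, or the torsion at primes $p\le m/2$.

### Standard tools

If the order of a finite group $\Gamma$ is invertible in the coefficients, then $H^*(V/\Gamma)=H^*(V)^\Gamma$. In particular, $\mathcal F_k/\mathfrak S_k$ is acyclic when $k!$ is invertible.

The Vietoris–Begle theorem says that a proper surjection with acyclic fibres induces an isomorphism on cohomology with compact supports.

Following [B], we use the surjection
$$\phi:\mathcal F_m\times_{\mathfrak S_m}A^m\longrightarrow Y_n(U(m))$$
which assigns the given joint eigenvalues to the given lines. Over a tuple whose joint eigenspaces have dimensions $m_1,\dots,m_r$, the fibre is $\prod_i\mathcal F_{m_i}/\mathfrak S_{m_i}$. The $p$-local use of these fibres for $m=p$ appears in [AGG, GH].

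## 2. Proof of Theorem A

In this section the coefficients are $\mathbb Z[1/(p-1)!]$, $W=\mathfrak S_p$, and $T\subset SU(p)$ is the diagonal torus.

For a finite pointed $W$-complex $V$, form $\Phi(V)$ from $\mathcal F_p\times_WV$ by collapsing $(\mathcal F_p/W)\times\{x\}$ to a point, separately for each $x\in V^W$. The reduced chain complex of $\Phi(V)$ is the homotopy pushout of
$$\widetilde C_*(V^W)\longleftarrow C_*(\mathcal F_p)\otimes_W\widetilde C_*(V^W)\longrightarrow C_*(\mathcal F_p)\otimes_W\widetilde C_*(V).$$
Since $W$ acts freely on $\mathcal F_p$, we obtain the following comparison principle.

$(*)$ *Suppose pointed $W$-maps $V\to V_j$ induce isomorphisms $\widetilde H_*(V)\cong\bigoplus\widetilde H_*(V_j)$ and $\widetilde H_*(V^W)\cong\bigoplus\widetilde H_*(V_j^W)$. Then they induce an isomorphism $\widetilde H_*\Phi(V)\cong\bigoplus\widetilde H_*\Phi(V_j)$.*

The map $\phi$ induces $\Phi(T^n)\to Y_n(SU(p))$. Its fibres over central tuples are points, and its other fibres are acyclic because all $m_i<p$. It is therefore a homology isomorphism.

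**A model for the torus.** Let $\Theta$ be the graph with two vertices joined by $p$ edges, which $W$ permutes. Map it equivariantly to $T$ by sending the $j$-th edge to the path
$$\theta\longmapsto\exp\bigl(2\pi i\theta(p^{-1}I-E_{jj})\bigr),\qquad0\le\theta\le1,$$
where $E_{jj}$ is the matrix unit. The base vertex goes to $I$, and the other vertex goes to $e^{2\pi i/p}I$. Differences of edges go to coroots, so $H_1(\Theta)\cong H_1(T)$.

Multiplication in $T$ gives a $W$-map
$$\Theta^{p-1}/\mathfrak S_{p-1}\longrightarrow T.$$
The homology of the source is $\bigoplus_{i=0}^{p-1}\Lambda^iH_1(\Theta)$, and this maps isomorphically onto the Pontryagin algebra of $T$.

A $W$-fixed multiset of $p-1$ points of $\Theta$ is supported on the two vertices. There are $p$ such multisets, and they map bijectively onto the centre $T^W$.

Put $N=n(p-1)$ and $\Gamma=(\mathfrak S_{p-1})^n$. By $(*)$, the composite
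$$\Phi(\Theta^N)/\Gamma=\Phi(\Theta^N/\Gamma)\longrightarrow\Phi(T^n)\longrightarrow Y_n(SU(p))\tag{2}$$
is a homology isomorphism.

**Splitting the model.** Apply $(*)$ to the projections from $\Theta^N$ to its smash factors. This gives a $\Gamma$-equivariant isomorphism
$$\widetilde H_*\Phi(\Theta^N)\cong\bigoplus_{\varnothing\ne K\subseteq\{1,\dots,N\}}\widetilde H_*\Phi(\Theta^{\wedge K}).$$
The $\Gamma$-orbits of subsets $K$ are indexed by the tuples $\mathbf i\neq0$. The stabilizer of $K$ acts on $\Theta^{\wedge K}$ through $\mathfrak S_{\mathbf i}$.

The graph $\Theta$ is the one-point compactification of the open cone on $\{1,\dots,p\}$. Hence $\Theta^{\wedge k}$ is the unreduced suspension of the $k$-fold join, and $\Phi(\Theta^{\wedge K})/\mathfrak S_{\mathbf i}$ is the unreduced suspension of $B_{\mathbf i}$.

Let $U$ be the localization of $\Sigma\Phi(\Theta^N)$. Choose one $K$ in each orbit and add the suspended projections. Together with (2), this gives maps of localized spaces
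$$\Sigma Y_n(SU(p))\longleftarrow U\longrightarrow\bigvee_{\mathbf i\neq 0}\Sigma^2B_{\mathbf i}.$$
Both induce isomorphisms from $\widetilde H_*(U)^\Gamma$ onto the reduced homology of the target.

Consider the self-maps $e=\sum_{\gamma\in\Gamma}\gamma$ and $e'=|\Gamma|\operatorname{id}-e$ of $U$. On homology they are $|\Gamma|$ times complementary idempotents. The map from $U$ to the wedge of telescopes $\operatorname{Tel}(e)\vee\operatorname{Tel}(e')$ is thus a homology isomorphism of simply connected spaces, hence an equivalence. The resulting map $\operatorname{Tel}(e)\to U$ identifies $\widetilde H_*\operatorname{Tel}(e)$ with $\widetilde H_*(U)^\Gamma$. Its composites with the two maps above are equivalences. ∎

## 3. A spectral sequence for the flag manifold

In §§3–4 the coefficients are $R=\mathbb Z_{(p)}$, and $m=p+q$ with $0\le q<p$. Write $\mathcal F=\mathcal F_m$. Let $\mathfrak S=\mathfrak S_p$ permute the first $p$ lines, and let $\mathfrak S_q$ permute the others. Put
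$$B=\mathcal F/\mathfrak S,\qquad\mathcal G=U(m)/(U(p)\times U(1)^q).$$
For a free $\mathfrak S$-space $V$, we write $\operatorname{tr}:H^*(V)\to H^*(V/\mathfrak S)$ for the transfer.

**Lemma 1.** *Let $V$ be a space or pair with torsion-free cohomology.*

*(a) If a subgroup $\Gamma\le\mathfrak S_m$ acts freely on $V$, then the torsion of $H^*(V/\Gamma)$ is the kernel of pullback to $V$, and it is killed by $p$.*

*(b) If $\mathfrak S_m$ acts freely, then the pullback $H^*(V/\mathfrak S_m)\to H^*(V/\mathfrak S)^{\mathfrak S_q}$ is injective, and it is bijective on torsion. Every element of its target is the sum of a pullback and an element of $\operatorname{tr}H^*(V)$.*

*The same statements hold with compact supports.*

*Proof.* Pullback followed by transfer is multiplication by the index. Since $p^2\nmid m!$, this proves (a). It also proves injectivity in (b), because $\Gamma=\mathfrak S\times\mathfrak S_q$ has index prime to $p$.

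Every element of order $p$ in $\Gamma$ has support $\{1,\dots,p\}$. So for $w\notin\Gamma$, the group $\Gamma_w=\Gamma\cap w\Gamma w^{-1}$ has order prime to $p$. Thus $H^*(V/\Gamma_w)$ is torsion-free and consists of transfers from $V$.

By the double coset formula, transferring $x\in H^*(V/\Gamma)$ to $V/\mathfrak S_m$ and pulling back gives $x$ plus transfers from the spaces $V/\Gamma_w$. These extra terms vanish if $x$ is torsion. This proves (b). ∎

By Leray–Hirsch, $H^*(\mathcal G)$ is a direct summand of $H^*(\mathcal F)$. It equals $H^*(\mathcal F)^{\mathfrak S}$ rationally, and hence over $R$. The projection $B\to\mathcal G$ therefore gives
$$H^*(B)=H^*(\mathcal G)\oplus Q,\tag{3}$$
where $Q$ is the torsion ideal. Let $\operatorname{pr}:H^*(B)\to Q$ be the projection. It is $H^*(\mathcal G)$-linear.

We use the following notation.

* $x_1,\dots,x_m$ are the first Chern classes of the lines.
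* $c_i,\psi_i\in H^{2i}(\mathcal G)$ are the elementary symmetric functions and the power sums of $x_1,\dots,x_p$.
* $e'_i$ are the elementary symmetric functions of $x_{p+1},\dots,x_m$.
* $\mathcal C=\mathbb F_p[x_{p+1},\dots,x_m]/(e'_1,\dots,e'_q)=H^*(\mathcal F_q;\mathbb F_p)$. Note that $\mathcal C^{\mathfrak S_q}=\mathbb F_p$.

The Tate cohomology of $\mathfrak S$ is $\widehat H^*(\mathfrak S;R)=\mathbb F_p[v^{\pm1}]$, with $|v|=2p-2$. Normalize $v$ to restrict to $w^{p-1}$, where $w$ generates $H^2(\mathbb Z/p;R)$. We also write $v$ for its image in $Q$, and put $Q_0=vH^*(\mathcal G)$.

Let $\sigma_k\in H^*(B)$ be the transfer of $x_1^k$ from $\mathcal F/\mathfrak S_{p-1}$, where $\mathfrak S_{p-1}\subset\mathfrak S$ fixes the first line.

**Lemma 2.**

*(a) We have $\sigma_k=\psi_k$ for $k<p-1$, and $\sigma_{p-1}=\psi_{p-1}+v$. Every $\sigma_k$ annihilates $Q$.*

*(b) $\operatorname{pr}(\operatorname{tr}H^*(\mathcal F))=Q_0$.*

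*(c) The classes $e'_1,\dots,e'_q$ act on $Q$ as zero, except that $e'_{p-1}$ acts as $v$ when $q=p-1$. Moreover $v^hQ=0$, and $Q_0$ is spanned by the classes $v^a\mu$ with $1\le a\le h$ and $\mu$ in a monomial basis of $\mathcal C$.*

*Proof.* (a) The classes involved come from the classifying space of $U(1)\wr\mathfrak S$. The $\mathfrak S$-module $R[x_1,\dots,x_p]$ is the sum of $R[x_1\cdots x_p]$ and a projective module, because every other monomial has stabilizer of order prime to $p$. By the Serre spectral sequence, the kernel of restriction to $BU(1)^p$ vanishes below degree $2p-2$ and is spanned by $v$ in that degree.

The difference $\sigma_k-\psi_k$ lies in this kernel. To find the coefficient of $v$, restrict to the group of cyclic permutation matrices. There $\sigma_{p-1}$ becomes a positive-degree transfer from the trivial group, so it vanishes. The class $\psi_{p-1}$ becomes $\sum_{j\in\mathbb F_p}(jw)^{p-1}=-w^{p-1}$. So the coefficient is $1$.

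The last assertion follows from the projection formula, since $H^*(\mathcal F/\mathfrak S_{p-1})$ is torsion-free.

(b) The transfer from $H^*(\mathcal F)$ to $H^*(\mathcal F/\mathfrak S_{p-1})$ is onto. Its target has basis $1,x_1,\dots,x_1^{p-1}$ over $H^*(\mathcal G)$. Now apply (a).

(c) Regard all classes as operators on $Q$. Part (a) and Newton's identities give $c_i=0$ for $0<i<p-1$, and $c_{p-1}=-v$. The Whitney formula becomes
$$1+e'_1+\dots+e'_q=(1-v+c_p)^{-1}.$$
For odd $p$, the term of degree $2p$ gives $c_p=0$, so $\sum e'_i=\sum v^a$. For $p=2$, the terms of degrees $2,4,6$ give $e'_1=v$, $c_2=v^2$ and $v^3=0$, where $e'_1=0$ if $q=0$. All the assertions follow, because the $c_i$ and $x_{p+1},\dots,x_m$ generate $H^*(\mathcal G)$. ∎

We now use Swan's multiplicative spectral sequence in Tate cohomology [Br, VII.10 and X.4]:
$$\widehat E_2^{s,r}=\widehat H^s(\mathfrak S;H^r(\mathcal F)).$$
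It has finitely many rows. It converges to zero because $\mathfrak S$ acts freely on $\mathcal F$. The group $\mathfrak S_q$ acts on it.

**Proposition 3.** *The only nonzero differential is $d_{\ell+1}$. Let $Z^s$ be its group of cycles in column $s$, graded by total degree. As an $\mathfrak S_q$-module, $Z^s$ is the tensor product of $\mathcal C$ with a trivial module having Poincaré polynomial $z_s$. Moreover $Z^{a(2p-2)}=v^a\mathcal C$.*

*Proof.* We first compute $\widehat E_2$. Resolve $H^*(\mathcal F)$ by the equivariant Koszul algebra
$$R[x_1,\dots,x_m]\otimes\Lambda(\eta_1,\dots,\eta_m),\qquad d\eta_i=e_i(x_1,\dots,x_m).$$
Put $u=x_1\cdots x_p$. By the decomposition into trivial and projective modules used above, the Tate hypercohomology spectral sequence of this resolution starts from
$$\mathbb F_p[v^{\pm1},u,x_{p+1},\dots,x_m]\otimes\Lambda(\eta_1,\dots,\eta_m),\qquad d\eta_i=e'_i+ue'_{i-p}.$$
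Here $e'_0=1$, and $e'_i=0$ outside $0\le i\le q$.

The differentials of $\eta_1,\dots,\eta_q,\eta_p$ form the regular sequence $e'_1,\dots,e'_q,u$. Let $I=\{q+1,\dots,m\}\setminus\{p\}$. Replace the remaining generators by the cycles
$$y_i=\eta_i\quad(q<i<p),\qquad y_i=\eta_i-u\eta_{i-p}\quad(p<i\le m).$$
(These are counterparts of Pevzner's generators for the transfer ideal [P].) The homology is
$$\mathbb F_p[v^{\pm1}]\otimes\mathcal C\otimes\Lambda(y_i:i\in I).$$
It is generated in Koszul degrees $0$ and $1$, so there are no further differentials.

By averaging, lift each $y_i$ to an $\mathfrak S_q$-invariant class in $\widehat E_2^{-1,2i}$. The squarefree monomials in the $y_i$ then form a basis of $\widehat E_2$ over $\mathcal C[v^{\pm1}]$. This subring consists of permanent cycles, because $v$ and $x_{p+1},\dots,x_m$ come from $H^*(B)$.

Let $d_r$ be the first nonzero differential of $\widehat E$. Then $d_ry_i\ne0$ for some $i$, and $r$ is odd because $H^*(\mathcal F)$ is even. The class $d_ry_i$ lies in the positive even column $r-1$ and has total degree $2i\le2m$. Each of its monomials therefore contains a positive power of $v$ and an even number of $y$'s. A monomial of this kind with at least two $y$'s has total degree at least
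$$(2p-2)+(2q+1)+(2q+3)>2m.$$
Hence $d_ry_i\in v^a\mathcal C$ for some $a\ge1$. By invariance it is a nonzero scalar multiple of $v^a$. It follows that $i=a(p-1)$ and $r=2i+1$.

Since $r$ determines $i$, all the other $y$'s are $d_r$-cycles. Since the unit $v^a$ is a boundary, $\widehat E_{r+1}=0$.

It remains to find $a$. The Cartan–Leray spectral sequence of $\mathcal F\to B$ maps to $\widehat E$, isomorphically on $E_2$ in positive columns. So its differentials of length less than $r$ vanish. Longer differentials cannot hit $v^a$, which lies in column $r-1$. Thus $v^a\ne0$ in $Q$, and Lemma 2(c) gives $a\le h$.

By inspection, $h$ is the least positive integer with $h(p-1)\in I$. Hence $a=h$ and $r=\ell+1$. The cycles are the $\mathcal C[v^{\pm1}]$-span of the squarefree monomials in the $y_i$ with $i\in J$. As $|J|=p-2$, the description of the columns follows. ∎

Let $F^s$ denote the Cartan–Leray filtration of $H^*(B)$.

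**Proposition 4.** *We have $F^1=Q$, $F^s/F^{s+1}=Z^s$ for $1\le s\le\ell$, and $F^{\ell+1}=0$.*

*Let $D$ be a finite $\mathfrak S$-complex of dimension $k-1\ge0$. Assume that its stabilizers have order prime to $p$ and that $\widetilde H_i(D)=0$ for $i<k-1$. Consider the natural map*
$$j_D:H^*\bigl(\mathcal F\times_{\mathfrak S}(\operatorname{Cone}D,D)\bigr)\longrightarrow H^*(B).$$
*Its image is $F^k$, and it maps the torsion subgroup onto $F^{k+1}$. As graded $\mathfrak S_q$-modules,*
$$\operatorname{Tors}\ker j_D\cong\bigoplus_{\max(k,\ell)<s\le k+\ell}Z^s.$$

*Proof.* The cellular chains of $D$ form the beginning of a projective resolution of $R$ over $R\mathfrak S$. Extend it to a complete resolution $P_\bullet$. For $b\ge0$, let $K_b$ be the total complex of the columns
$$\operatorname{Hom}_{\mathfrak S}(P_s,C^*(\mathcal F)),\qquad s\ge b.$$
Then $K_0$ computes $H^*(B)$, and $K_0/K_k$ computes $H^*(\mathcal F\times_{\mathfrak S}D)$. So $j_D$ is the map $H^*(K_k)\to H^*(K_0)$, whose image is $F^k$.

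The column spectral sequence of $K_b$ maps to $\widehat E$. On $E_2$ this map is bijective in columns $s>b$ and surjective in column $b$. By Proposition 3 and induction, $d_2,\dots,d_\ell$ vanish.

In columns $s>b$, the cycles of $d_{\ell+1}$ are $Z^s$. They are all boundaries if $s>b+\ell$, and there are no nonzero boundaries if $s\le b+\ell$. No later differential has a nonzero target.

Column $b$ is a subgroup of $\operatorname{Hom}(P_b,H^*(\mathcal F))$, so it is torsion-free. The torsion of $H^*(K_b)$ is therefore its subgroup of filtration $b+1$, with graded pieces $Z^s$ for $b<s\le b+\ell$.

Now take $b=0$ and $b=k$. Both torsion groups are killed by $p$, by Lemma 1(a). Since $\mathbb F_p\mathfrak S_q$ is semisimple, all the assertions follow. ∎

**Proof of Theorem B, part 1.** Here $q=0$, so $\widetilde H^*(B)=Q$. Let $k=\sum i_j$.

The $k$-fold join of $\{1,\dots,p\}$ is a wedge of $(k-1)$-spheres, and each $p$-cycle acts freely on it. Since $p\nmid|\mathfrak S_{\mathbf i}|$, a $p$-cycle cannot preserve an $\mathfrak S_{\mathbf i}$-orbit. For the same reason, $\widetilde H^*(D_{\mathbf i})$ is torsion-free and concentrated in degree $k-1$. So Proposition 4 applies to $D=D_{\mathbf i}$.

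The long exact sequence of the pair gives
$$0\to(Q/F^k)^{d-1}\to\widetilde H^d(\Sigma B_{\mathbf i})\to(\ker j_D)^d\to0.$$
The first group is finite, so $\tau(\widetilde H^*(\Sigma B_{\mathbf i}))=g_k+f_k$. This torsion is killed by $p$, by Lemma 1(a) applied to $\mathcal F\times D_{\mathbf i}$. There are $N_k$ tuples $\mathbf i$ with sum $k$, and Theorem A completes the proof. ∎

## 4. Proof of Theorem B, parts 2 and 3

Put $Y=Y_n(U(m))$, $X=A^m$ and $\Delta=X^{\mathfrak S}=A\times A^q$. Pullback to $B\times\Delta$, followed by $\operatorname{pr}$, defines
$$\rho:H^*(\mathcal F\times_{\mathfrak S_m}X)\longrightarrow(Q\otimes H^*(\Delta))^{\mathfrak S_q}.$$

**Proposition 5.** *There are exact sequences*
$$0\to(\operatorname{coker}\rho)^{d-1}\to H^d(Y)\to(\ker\rho)^d\to0.$$
*They also hold with compact supports when $X$ is replaced by an $\mathfrak S_m$-invariant, locally closed, semialgebraic subset $X'$ for which $H_c^*(X'\cap\Delta)$ is torsion-free. In that case $Y$ is replaced by the set of tuples with joint spectrum in $X'$, and $\Delta$ by $X'\cap\Delta$.*

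*Proof.* Let $M$ be the double mapping cylinder of
$$\mathcal G\times_{\mathfrak S_q}\Delta\longleftarrow B\times_{\mathfrak S_q}\Delta\longrightarrow\mathcal F\times_{\mathfrak S_m}X.$$
The three spaces map compatibly to $Y$. We claim that $M\to Y$ has acyclic fibres.

If all joint eigenspaces of a tuple have dimension less than $p$, its fibre is the fibre of $\phi$, which is acyclic. Otherwise exactly one joint eigenspace has dimension $m'\ge p$. The fibre is then the product of an acyclic space with the double mapping cylinder of
$$\mathcal G/\mathfrak S_q\longleftarrow B/\mathfrak S_q\longrightarrow\mathcal F/\mathfrak S_m,$$
formed with $m'$ and $m'-p$ in place of $m$ and $q$. The group $\widetilde H^*(\mathcal F/\mathfrak S_m)$ is torsion, so by Lemma 1(b) it maps isomorphically onto $Q^{\mathfrak S_q}$. By (3) and Mayer–Vietoris, this cylinder is acyclic. The claim follows.

Vietoris–Begle now gives a Mayer–Vietoris sequence for $Y$, and likewise for the part of $Y$ lying over $X'$. Using (3), cancel the split injection
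$$H^*(\mathcal G\times_{\mathfrak S_q}\Delta)\to H^*(B\times_{\mathfrak S_q}\Delta)$$
from that sequence. The remaining map is $\rho$. ∎

Since $\operatorname{coker}\rho$ is finite,
$$\tau(H^*(Y))=t\,\tau(\operatorname{coker}\rho)+\tau(\ker\rho).\tag{4}$$

### Step 1: the calculation for the subgroup $\mathfrak S$

Restriction to the diagonal, followed by $\operatorname{pr}$, defines
$$\rho':H^*(\mathcal F\times_{\mathfrak S}A^p)\to Q\otimes H^*(A).$$
Let $\alpha$ run over the monomial basis of the exterior algebra $H^*(A)$. If $|\alpha|=k>0$, then $\alpha$ is pulled back from a quotient sphere $A\to S^k$. Put
$$H_\alpha=\widetilde H^*\bigl(\mathcal F_+\wedge_{\mathfrak S}(S^k)^{\wedge p}\bigr).$$
For $\alpha=1$ put $H_\alpha=H^*(B)$. Pullback gives a map
$$\bigoplus_\alpha H_\alpha\longrightarrow H^*(\mathcal F\times_{\mathfrak S}A^p).\tag{5}$$

We claim that (5) is injective, that its cokernel is torsion-free, and that $\operatorname{tr}H^*(\mathcal F\times A^p)$ maps onto this cokernel.

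The map (5) comes from an equivariant cochain map into $C^*(A^p)$. On cohomology, that cochain map is the inclusion of the span of the classes $\alpha^{\otimes p}$. Its cokernel $N$ is projective, since each remaining basis tensor is preserved up to sign only by a group of order prime to $p$.

The third term in the long exact sequence containing (5) is therefore $(H^*(\mathcal F)\otimes N)^{\mathfrak S}$. This group is torsion-free and consists of transfers of elements of $H^*(\mathcal F)\otimes N$. Those elements lift to $H^*(\mathcal F\times A^p)$, so the connecting map vanishes. This proves the claim.

We have $(S^k)^{\wedge p}=S^k\wedge(\operatorname{Cone}D_\alpha/D_\alpha)$, where $D_\alpha$ is the unit sphere in $k$ copies of the reduced permutation representation. This sphere satisfies Proposition 4 with $k(p-1)$ in place of $k$.

On $H_\alpha$, the map $\rho'$ is $\pm j_{D_\alpha}\otimes\alpha$ if $\alpha\neq1$, and it is $\operatorname{pr}$ if $\alpha=1$. By Lemma 2(b), $\rho'$ maps the transfers onto $Q_0\otimes H^*(A)$. Consequently
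$$\operatorname{Tors}\ker\rho'=\bigoplus_{\alpha\ne1}\operatorname{Tors}\ker j_{D_\alpha}\otimes\alpha,\qquad
\operatorname{coker}\rho'=\bigoplus_{\alpha\ne1}\frac{Q}{Q_0+F^{|\alpha|(p-1)}}\otimes\alpha.\tag{6}$$

By Lemma 2(c), the classes $v^a\mu$ span $Q_0$. By Propositions 3 and 4, their leading terms form bases of the groups $Z^{a(2p-2)}$ for $1\le a\le h$. Hence
$$Q/(Q_0+F^k)\cong\bigoplus_{0<s<k,\ \ s\le\ell,\ \ (2p-2)\nmid s}Z^s.\tag{7}$$

### Step 2: passage to $\mathfrak S_m$

**Lemma 6.** *The image of $\rho$ contains $(Q_0\otimes H^*(\Delta))^{\mathfrak S_q}$.*

*Proof.* For $\beta\in H^*(A)$, let $\beta_j$ be its pullback from the $j$-th factor of $X$. On $\Delta$, write $\beta_0$ for the common restriction of $\beta_1,\dots,\beta_p$.

Let $\theta_k(\beta)\in H^*(\mathcal F\times_{\mathfrak S_m}X)$ be the transfer of $x_1^k\beta_1$ along the $m$-fold cover defined by the stabilizer of $1$. Over $B\times\Delta$, this cover splits into a $p$-fold cover and $q$ single sheets. So $\theta_k(\beta)$ pulls back to
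$$\sigma_k\beta_0+\theta'_k(\beta),\qquad\text{where }\ \theta'_k(\beta)=\sum_{j>p}x_j^k\beta_j.\tag{8}$$

If $k<q$, then $k<p-1$. By Lemma 2(a), the class (8) then lies in $H^*(\mathcal G\times\Delta)$ and acts on $Q\otimes H^*(\Delta)$ as $\theta'_k(\beta)$. Thus $\operatorname{im}\rho$ is closed under multiplication by $\theta'_k(\beta)$ for $k<q$.

These classes generate the ring $(\mathcal C\otimes H^*(A^q))^{\mathfrak S_q}$. Indeed, since $q!$ is invertible, the invariants are spanned by symmetrized monomials. By inclusion–exclusion these are polynomials in the $\theta'_k(\beta)$. Only $k<q$ is needed, because $x_j^q=0$ in $\mathcal C$.

Filtering $Q_0$ by powers of $v$, we see that it suffices to prove $v^a\alpha_0\in\operatorname{im}\rho$ for all $\alpha$ and $1\le a\le h$.

*Case $a=1$.* By (8) and Lemma 2(a), $\rho\,\theta_{p-1}(\alpha)=v\alpha_0$.

*Case $a=2$.* Here $q=p-1$. Express $x_1^{2p-2}$ in the basis $1,\dots,x_1^{p-1}$ over $H^*(\mathcal G)$. The coefficient of $x_1^{p-1}$ is the complete symmetric function of degree $p-1$ in $x_1,\dots,x_p$, which equals $\pm e'_{p-1}$. By Lemma 2, $\rho\,\theta_{2p-2}(\alpha)=\pm v^2\alpha_0$.

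*Case $a=3$.* Here $p=2$ and $m=3$. If $|\alpha|\le1$, the torsion of $H_\alpha$ maps onto $F^{|\alpha|+1}\otimes\alpha$, which contains $v^3\alpha_0$. By Lemma 1(b), this class lies in $\operatorname{im}\rho$.

For products, use the top class $\omega=x_1x_3^2$ of $\mathcal F$. Permutations change it only by a sign, and $\operatorname{pr}\operatorname{tr}\omega=vx_3^2=v^3$. By the double coset formula, $\rho$ sends the transfer of $\omega\beta_1\gamma_2$ from $\mathcal F\times X$ to
$$v^3\bigl((\beta\gamma)_0+\beta_0\gamma_3+\beta_3\gamma_0\bigr).$$
The image of $\rho$ is closed under multiplication by $\beta_3=\theta'_0(\beta)$ and by $\gamma_3$. So the set of $\alpha$ with $v^3\alpha_0\in\operatorname{im}\rho$ is closed under products. It contains the generators of $H^*(A)$, and we are done. ∎

The map $\rho$ is pullback to $\mathcal F\times_{\mathfrak S}X=(\mathcal F\times_{\mathfrak S}A^p)\times A^q$, followed by $\rho'\otimes1$. Lemmas 1(b) and 6 give
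$$\begin{aligned}\operatorname{Tors}\ker\rho&=(\operatorname{Tors}\ker\rho'\otimes H^*(A^q))^{\mathfrak S_q},\\ \operatorname{coker}\rho&=(\operatorname{coker}\rho'\otimes H^*(A^q))^{\mathfrak S_q}.\end{aligned}\tag{9}$$
By Baird's theorem, $(\mathcal C\otimes H^*(A^q))^{\mathfrak S_q}=H^*(Y_n(U(q));\mathbb F_p)$, which has Poincaré polynomial $P_{n,q}$. Combining (4), (6), (7) and (9) with Propositions 3 and 4 gives the formula in part 2.

### Step 3: the torsion is killed by $p$

Let $M'$ be the double mapping cylinder of
$$\mathcal G\times\Delta\longleftarrow B\times\Delta\longrightarrow\mathcal F\times_{\mathfrak S}X.$$
It has exact sequences as in Proposition 5, with $\rho'\otimes1$ in place of $\rho$. The natural map $M'\to M$ induces injections on the kernels, by Lemma 1(b), and on the cokernels, by (9). So $H^*(Y)$ embeds in $H^*(M')$.

Consider the exact sequence
$$H^*(\mathcal F\times_{\mathfrak S}(X,\Delta))\longrightarrow H^*(M')\longrightarrow H^*(\mathcal G\times\Delta).$$
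The restriction $H^*(X)\to H^*(\Delta)$ is onto. Hence $H^*(X,\Delta)$ is torsion-free, and by Lemma 1(a) the torsion of the left group is killed by $p$.

Rationally, the right map is the surjection
$$H^*(\mathcal F\times X;\mathbb Q)^{\mathfrak S}\to H^*(\mathcal F\times\Delta;\mathbb Q)^{\mathfrak S}.$$
So the left map has finite kernel. The right group is torsion-free, so every torsion class of $H^*(M')$ lifts to the left group, and the lift is torsion. The class is therefore killed by $p$. This proves part 2.

### Step 4: special unitary groups

Let $q>0$, so that $p\nmid m$. Scalar multiplication is a regular covering
$$Y_n(SU(m))\times A\longrightarrow Y_n(U(m))$$
with group $\Gamma=(\mathbb Z/m)^n$. It suffices to show that $\Gamma$ acts trivially on $H^*(Y_n(SU(m)))$, for then
$$H^*(Y_n(U(m)))\cong H^*(Y_n(SU(m)))\otimes H^*(A).$$

Apply Proposition 5 to $X'=\{(a_1,\dots,a_m):\prod a_i=1\}$. Both $X'$ and $X'\cap\Delta$ are connected tori, the latter because $q>0$. The group $\Gamma$ acts on them by translations, so it acts trivially on their cohomology.

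It therefore acts trivially on the target of $\rho$, and on the $E_2$-term of the Serre spectral sequence of $\mathcal F\times_{\mathfrak S_m}X'\to\mathcal F/\mathfrak S_m$. Since $|\Gamma|$ is invertible, an extension of trivial $\Gamma$-modules is again a trivial $\Gamma$-module. This proves part 3. ∎

## 5. Proof of Theorem C

Put $Y=Y_n(U(m))$. By universal coefficients, the question is whether $H^*(Y;\mathbb Z)\cong\bigoplus_\lambda H_c^*(Y_\lambda;\mathbb Z)$. The case $n=1$ follows from Miller's splitting [M].

### Failure for $n\ge3$

By Bertrand's postulate, choose a prime $p$ with $p\le m<2p$. We work over $\mathbb Z_{(p)}$.

Apply Proposition 5 to every $Y_\lambda$ and take the direct sum. This amounts to replacing $A$ by the disjoint union $A^\delta$ of its cells and using compact supports. As graded groups, $H_c^*(A^\delta)\cong H^*(A)$.

The space $(A^\delta)^p$ is the disjoint union of the cells $(A_a)^p$ and of other cells. The other cells miss the diagonal and have stabilizers of order prime to $p$. Hence $H_c^*(\mathcal F\times_{\mathfrak S}(A^\delta)^p)$ is the direct sum of the groups $H_\alpha$ and a torsion-free group on which $\rho'$ vanishes.

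Thus (6) holds with $Q_0$ omitted. By Lemma 1(b), $\operatorname{Tors}\ker\rho$ is the same as for $Y$. Also $\operatorname{coker}\rho$ surjects onto $(\operatorname{coker}\rho'\otimes H_c^*((A^\delta)^q))^{\mathfrak S_q}$. We conclude that, coefficientwise,
$$\tau\Bigl(\bigoplus_\lambda H_c^*(Y_\lambda)\Bigr)-\tau(H^*(Y))\ \ge\ P_{n,q}(t)\sum_k\binom nkt^k\bigl(g_{k(p-1)}-g'_{k(p-1)}\bigr).$$
The right side has nonnegative coefficients. The term with $k=3$ and $s=2p-2$ contributes $\binom n3t^{2p+2}\neq0$. So the two cohomology groups of degree $2p+2$ have torsion subgroups of different orders.

### The splitting for $n=2$

We now use integer coefficients, and $m$ is arbitrary. We follow Dold's method of splitting by transfers [D]. The transfers come from a complex structure on the surface $A=S^1\times S^1$.

Fix $\lambda$. Let $\widetilde Y$ be the space of commuting unitary pairs $(u_1,u_2)$ together with an invariant orthogonal decomposition $\mathbb C^m=\bigoplus_aV_a$, where $\dim V_a=\lambda_a$. Let $\pi:\widetilde Y\to Y$ forget the decomposition.

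**A transfer for $\pi$.** Let $\mathcal M$ be the set of direct sum decompositions $\mathbb C^m=\bigoplus_{x\in A}W_x$ in which each $W_x$ is a module over the $\mathbb C$-algebra of holomorphic germs at $x$.

Let $z:U\to\mathbb C$ be a holomorphic embedding of an open subset of $A$, possibly disconnected. The action of $z$ identifies the points of $\mathcal M$ supported in $U$ with the open set of $m\times m$ matrices having spectrum in $z(U)$. The transition maps are given by holomorphic functional calculus. Any two points lie in a common chart. So $\mathcal M$ is a Hausdorff complex manifold of dimension $m^2$.

The space $Y$ embeds in $\mathcal M$: take the joint eigenspaces, and let germs act by their values. This map is continuous by the continuous functional calculus.

Order the four indices $a$. Let $\widetilde{\mathcal M}$ consist of the points of $\mathcal M$ together with a flag of submodules whose successive quotients have dimensions $\lambda_a$. In a chart, this is an open subset of the vector bundle of pairs (flag, matrix preserving the flag) over a partial flag manifold. So $\widetilde{\mathcal M}$ is also a complex manifold of dimension $m^2$.

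The projection $\pi:\widetilde{\mathcal M}\to\mathcal M$ is proper. Taking orthogonal complements identifies $\pi^{-1}(Y)$ with $\widetilde Y$. Let $\mathcal V\subset\widetilde{\mathcal M}$ be the open set where the successive quotients have pairwise disjoint supports. There the flag is determined locally by spectral projections, so $\pi|_{\mathcal V}$ is a local biholomorphism.

A proper map of oriented manifolds of equal dimension has a trace morphism $R\pi_*\mathbb Z\to\mathbb Z$ [KS, Chapter III]. By proper base change, it gives homomorphisms
$$\pi_!:H^*(\pi^{-1}K)\to H^*(K)$$
in sheaf cohomology, for compact $K\subset\mathcal M$. They commute with restriction in $K$. On classes coming from $H_c^*(\mathcal V\cap\pi^{-1}K)$, the map $\pi_!$ is summation over the sheets.

**The splitting.** Call $d=\sum_a|a|\lambda_a$ the weight of $Y_\lambda$. It counts the eigenvalues of $u_1$ and $u_2$ that differ from $1$. Let $Y^{(d)}$ be the closed union of the strata of weight at most $d$. The strata of weight $d$ are open in $Y^{(d)}$, so
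$$H^*(Y^{(d)},Y^{(d-1)})=\bigoplus_{\text{weight }\lambda=d}H_c^*(Y_\lambda).$$

Define $c:\widetilde Y\to Y_\lambda^+$ as follows. On each $V_a$, replace $u_i$ by the identity for all $i\notin a$. The resulting pair lies in $Y^{(d)}$. Then apply the collapse $Y^{(d)}\to Y_\lambda^+$. Put
$$s_\lambda=\pi_!\,c^*:H_c^*(Y_\lambda)\longrightarrow H^*(Y).$$

A point of $\widetilde Y$ lies in $c^{-1}(Y_\lambda)$ exactly when $u_i|_{V_a}$ has no eigenvalue $1$ for all $a$ and all $i\in a$. Such a point has weight at least $d$. Equality holds exactly when the joint spectrum of each $V_a$ lies in $A_a$.

Therefore the set $c^{-1}(Y_\lambda)\cap\pi^{-1}(Y^{(d)})$ is contained in $\mathcal V$. On this set, $c$ and $\pi$ agree and give a homeomorphism onto $Y_\lambda$. By the properties of $\pi_!$, the restriction of $s_\lambda(\xi)$ to $Y^{(d)}$ is the extension by zero of $\xi$.

We show by induction on $d$ that the maps $s_\lambda$ of weight at most $d$, followed by restriction, give an isomorphism onto $H^*(Y^{(d)})$. This is trivial for $d=-1$. The statement for $d-1$ shows that $H^*(Y^{(d)})\to H^*(Y^{(d-1)})$ is onto, and it provides a section. The long exact sequence of the pair therefore breaks into split short exact sequences. By the previous paragraph, the maps of weight $d$ give the inclusion of the kernel. This completes the induction, and $d=2m$ gives the theorem. ∎
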